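\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\def\up{\uparrow}
\def\dwn{\downarrow}
\def\cT{{\cal T}}
\def\cR{{\cal R}}
\def\cE{{\cal E}}
\def\cN{{\cal N}}
\def\tr{{\rm tr}\,}
\def\im{{\rm Im}\,}

\begin{document}

\title{Quantized spontaneous current in a polarized superfluid Fermi gas at arbitrary imbalance and barrier transmission}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the ground-state current of a weakly coupled superfluid Fermi gas in a ring with a nonmagnetic barrier. The ring has length $L$ and $K$ equivalent channels, and it contains $M=N_\up-N_\dwn$ excess atoms. Minimizing the Bogoliubov-de Gennes energy over all order parameters, we prove that the current of a long ring is $\pm{\bar M}v_{\rm F}/L$, where ${\bar M}$ is the distance from $M$ to the nearest multiple of $2K$. This holds for a point barrier of any nonzero transmission. Thus the spontaneous current previously found for one excess atom and a weak barrier survives any penetrable point barrier in a long ring. For $K>1$, it also occurs at even imbalance and can be $K$ times larger. For a smooth barrier, we show that the current is exactly quantized at every ring length, and is nonzero unless $2K$ divides $M$. For even $K$, we prove this last conclusion also for the exact ground state of the pairing Hamiltonian.
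\end{abstract}

\maketitle

\section{Introduction}

A Josephson junction that favors a phase difference of $\pi$ frustrates any superconducting loop in which it is placed. When the loop is large enough, its ground state carries a circulating current without an applied flux \cite{Bulaevskii,Buzdin}. The same effect has been proposed for atomic Fermi superfluids \cite{Kulic}, in which persistent currents can now be prepared and detected \cite{Cai,DelPace}.
\par
Kashimura, Tsuchiya, and Ohashi \cite{KTO} pointed out that a polarized Fermi gas can supply such a junction by itself. They numerically solved the mean-field equations of an attractive Hubbard ring with a nonmagnetic barrier. For one excess atom, they found a current-carrying solution whose energy is lower than that of a solution at rest. The current disappeared when the barrier height exceeded about a quarter of the hopping energy, and also when a second excess atom was added. They obtained similar solutions in a cylinder with three excess atoms. These results leave open what the absolute minimum of the energy is, for which imbalances and barriers it carries a current, and how large the current is.
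\par
The closest analytical work is that of Kwon and Yakovenko \cite{KY}. For one unpaired fermion in a uniform $K$-channel ring, they minimized the energy within a one-parameter family of kinks, obtaining a phase jump $\pi/K$ and a current $v_{\rm F}/L$. They could not evaluate the energy in the presence of backscattering, and expected the effect to persist for transmission close to unity. Their kink belongs to the family of twisted kinks \cite{Shei}, whose self-consistent multi-kink versions on the uniform line were classified in Ref. \cite{TN}. Sharov and Zaikin \cite{SZ} studied one unpaired electron in a weak link between rigid superconducting banks. They found a spontaneous current for a transparent normal link, and a blocked current for a single-channel point contact. Fulde-Ferrell-Larkin-Ovchinnikov states in rings \cite{Yoshii,Samokhin} and imprinted currents in polarized rings \cite{Tuzemen} have also been examined.
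\par
In this paper, we answer the three questions above in the weak-coupling regime, with {\it no} ansatz for the order parameter. We show that the excess atoms obey an orbital analog of Hund's rule: those in a partly filled level all belong to the same Fermi point. Their currents therefore add, and the total is a triangular function of the imbalance. We derive this function for a long ring with a barrier of any nonzero transmission. For a smooth barrier, we prove the rule at every ring length, and also beyond the mean-field approximation.
\par
As in Refs. \cite{KY,TN}, we linearize the dispersion at the Fermi points \cite{Andreev} and keep only the pairing interaction. Our theorems concern this continuum model, and not the lattice model at the intermediate coupling used in Ref. \cite{KTO}.
\par
Section II defines the energy and the current. Section III states the results and proves the first of them. The other proofs are given in the Appendices. We set $\hbar=1$ and work at zero temperature.

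\section{Formulation}

We consider $K\ge1$ equivalent one-dimensional channels that share one order parameter $\Delta$ \cite{KY}. The imbalance $M=N_\up-N_\dwn\ge1$ and the mean chemical potential are fixed. As the coordinate along the ring, we use the time of flight $y=\int dx/v_{\rm F}(x)$, with $0<y<\tau$. In a uniform ring, $\tau=L/v_{\rm F}$. The Bogoliubov-de Gennes operator of each channel is
\begin{equation}
H=-i\rho_3\sigma_3\partial_y+\Delta(y)\sigma_++\Delta^*(y)\sigma_- .
\label{eq.H}
\end{equation}
It acts on $\Psi=(u_+,v_+,u_-,v_-)$. The Pauli matrices $\sigma_i$ act on $(u,v)$, $\sigma_\pm=(\sigma_1\pm i\sigma_2)/2$, and $\rho_3=\pm1$ labels the Fermi points. A point barrier at $y=0$, with transmission $\cT>0$ and reflection $\cR=1-\cT$, gives the boundary condition
\begin{equation}
\Psi(0)=S\Psi(\tau),\qquad
S={1\over\sqrt{\cT}}
\begin{pmatrix} e^{i\alpha}&\sqrt{\cR}\,e^{i\beta}\\ \sqrt{\cR}\,e^{-i\beta}&e^{-i\alpha}\end{pmatrix}.
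\label{eq.BC}
\end{equation}
Here, $S$ acts on the index $\pm$, and $\alpha$ includes the phase $\oint k_{\rm F}dx$. A barrier that is smooth on the scale of $1/k_{\rm F}$ and lower than the Fermi energy has $\cR=0$. It changes the local density of states, and so makes the effective pairing strength $g(y)$ depend on position.
\par
By particle-hole symmetry, the eigenvalues of $H$ are $\pm E_j$, with $0\le E_1\le E_2\le\cdots$. The excess atoms occupy the lowest of the levels $E_j$, each of which holds $K$ atoms. With $r=\lceil M/K\rceil$, the filling fractions are $m_j=1$ for $j<r$, $m_r=M/K-r+1$, and $m_j=0$ for $j>r$. The energy is $\cE=\int dy|\Delta|^2/g-K\sum_j(1-m_j)E_j$.
\par
To renormalize it, let $U(z)$ be the transfer matrix from $0$ to $\tau$ of
\begin{equation}
u'=izu-i\Delta v,\qquad v'=i\Delta^*u-izv,
\label{eq.ODE}
\end{equation}
which is the $\rho_3=+1$ part of $H\Psi=z\Psi$. For any function or matrix, we write $f^\#(z)=f(-z^*)^\dagger$. The $\rho_3=-1$ solutions are $(-v^\#,u^\#)$, so that the full transfer matrix is $\Phi=U\oplus(U^\#)^{-1}$. The eigenvalues of $H$ are the zeros, with multiplicity, of
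\begin{equation}
F(z)=\cT\det(1-S\Phi)
=\cT(\tr U-c)(\tr U^\#-c)+\cR\,[\tr(UU^\#)-2],
\label{eq.F}
\end{equation}
where $c=2\cos\alpha/\sqrt{\cT}$. We use $\pi E=\int_0^\infty d\omega\ln(1+E^2/\omega^2)$, cut off the frequency at $\omega_{\rm c}$, and set $1/g(y)=(K/\pi)[w(y)+\int_0^{\omega_{\rm c}}d\omega/\sqrt{1+\omega^2}]$. Then $e^{-w(y)}$ is the gap of a uniform gas with coupling $g(y)$. We take $w$ bounded, and choose the energy unit so that $w\ge0$. Dropping a constant and letting $\omega_{\rm c}\to\infty$, we obtain
\begin{eqnarray}
{\cE[\Delta]\over K}&=&{1\over\pi}\int_0^\infty d\omega\,I(\omega)+{1\over\pi}\int_0^\tau dy\,w|\Delta|^2+\sum_jm_jE_j,
\label{eq.E}\\
I(\omega)&=&2\tau\kappa+{Q\over\kappa}-\ln F(i\omega),\qquad Q=\int dy\,(|\Delta|^2-1).
\label{eq.I}
\end{eqnarray}
Here, $\kappa=\sqrt{1-z^2}$ with ${\rm Re}\,\kappa>0$, and $\kappa=\sqrt{1+\omega^2}$ in all frequency integrals.
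\par
A {\it ground state} means an absolute minimizer of Eq. (\ref{eq.E}) over all square-integrable $\Delta$, together with a filling of lowest energy. It exists (Appendix \ref{appA}), and satisfies the gap equation
\begin{equation}
\Delta/g=-\sum_{\rm occupied}(u_+v_+^*+u_-v_-^*),
\label{eq.gap}
\end{equation}
renormalized in the same way.
\par
The current is $J=\ell/\tau$, where $\ell$ is the number of right-moving atoms minus that of left-moving atoms, that is, the expectation value of $\rho_3$. To evaluate it, let $F(z,s)$ be the function (\ref{eq.F}) for $H+s\rho_3$. In it, $U$ is taken at $z-s$ and $U^\#$ at $z+s$. Let $\Omega(h,s)$ be the first two terms of Eq. (\ref{eq.E}), with $F(i\omega)$ replaced by $|F(h+i\omega,s)|$. For a channel in which all the levels below $h>0$ are filled, the imbalance $n$, the contribution $l$ to $\ell$, and the energy $e$ are
\begin{equation}
n={2h\tau\over\pi}-\partial_h\Omega,\qquad l=\partial_s\Omega,\qquad e=\Omega+hn-{h^2\tau\over\pi}.
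\label{eq.nle}
\end{equation}
The first relation is the argument principle, because $F\simeq e^{-2iz\tau}$ for $\im z\to\infty$. The second is the usual quasiclassical expression for the current. The third follows by integrating the first over $h$.
\par
When $\cR=0$, we have $F=f(z-s)f^\#(z+s)$, where $f=\tr U-c$ is real on the real axis. We define the {\it integer} $\cN(h)=-\arg f(h+i0)/\pi$, continuing the argument from $f\simeq e^{-iz\tau}$. The Cauchy-Riemann equations give $\int_0^\infty d\omega\,\partial_h\ln|f(h+i\omega)|=\pi\cN(h)-h\tau$. Thus,
\begin{equation}
n=\cN(h-s)-\cN(-h-s),\qquad l=\cN(h-s)+\cN(-h-s)+{2s\tau\over\pi}.
\label{eq.index}
\end{equation}
At $s=0$, $n$ and $l$ are integers of the same parity.

\section{Ground state and quantized spontaneous current}

We denote by ${\bar M}$ the distance from $M$ to the nearest multiple of $2K$, so that $0\le{\bar M}\le K$. We first consider a smooth barrier.

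\begin{theorem}
Let $\cR=0$, and let $w$ be nonconstant. For any $\tau$, $\alpha$, and $M$, every ground state with $\Delta\not\equiv0$ satisfies $|\ell|\le2K$ and
\begin{equation}
\ell\equiv\pm M\pmod{2K}.
\label{eq.rule}
\end{equation}
Hence $|J|\tau$ equals ${\bar M}$ or $2K-{\bar M}$, and $J\ne0$ unless $2K$ divides $M$.
\end{theorem}

The condition $\Delta\not\equiv0$ only excludes the normal state, which in a long ring loses a condensation energy proportional to $\tau$.
\par
To prove the theorem, we take $h$ above all the occupied levels. Let $\nu_\pm$ be the number of empty states below $h$ with $\rho_3=\pm1$, summed over channels. Then
\begin{equation}
M=Kn-\nu_+-\nu_-,\qquad \ell=Kl-\nu_++\nu_- .
\label{eq.count}
\end{equation}
Since $l\pm n$ is even, Eq. (\ref{eq.rule}) holds whenever $\nu_+$ or $\nu_-$ is a multiple of $K$. Every level is $K$-fold degenerate. This condition can therefore fail only if the eigenspace at $E_r$ is partly filled and contains eigenfunctions $(u_+,v_+)$ and $(u_-,v_-)$ from both Fermi points.
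\par
Suppose that this happens. Then two fillings of lowest energy differ by the exchange of these two eigenfunctions. Both are ground states and satisfy Eq. (\ref{eq.gap}), so that $u_+v_+^*=u_-v_-^*\equiv\phi$. With $d_\pm=|u_\pm|^2+|v_\pm|^2$, normalized by $\int dy\,d_\pm=1$, the eigenvalue equations give
\begin{equation}
\phi'=\pm i(2E_r\phi-\Delta d_\pm),\qquad d_\pm'=\mp4\,\im(\Delta^*\phi).
\end{equation}
The second relation shows that $d_++d_-=2/\tau$. Equating the two expressions for $\phi'$, we find $\Delta=2E_r\tau\phi$. Thus $\im(\Delta^*\phi)=0$, $d_\pm=1/\tau$, and $\phi'=0$. The order parameter is therefore a nonzero constant. We may then choose a lowest filling that consists of plane waves, for which the right-hand side of Eq. (\ref{eq.gap}) is constant. This contradicts the assumption on $w$, and Eq. (\ref{eq.rule}) follows. The argument is of the Jahn-Teller type, and resembles the exclusion of unfilled shells in Hartree-Fock theory \cite{BLLS}.
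\par
For the bound on $|\ell|$, we follow Bohm \cite{Bohm}. Replacing $\Delta$ by $e^{2isy}\Delta$ with $s=\pm2\pi/\tau$ turns $H$ into an operator unitarily equivalent to $H+s\rho_3$. We keep the same levels occupied. By Eqs. (\ref{eq.nle}) and (\ref{eq.index}), the energy changes by
\begin{equation}
s\ell+Ks^2\tau/\pi=(2\pi/\tau)(2K\pm\ell).
\end{equation}
This cannot be negative, which completes the proof.
\par
We note that the congruence extends to a ring with several groups of channels having different Fermi velocities. If group $a$ has $K_a$ equivalent channels and holds $M_a$ excess atoms, the same exchange argument gives $\ell_a\equiv\pm M_a\pmod{2K_a}$ in any ground state with nonuniform $\Delta$.
\par
When the barrier reflects atoms, $\rho_3$ is not conserved and $\ell$ need not be an integer. Even for odd $M$, nothing then forces a current to flow. Nevertheless, the quantization is restored in a long ring, however strong the barrier is.

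\begin{theorem}
Let $w=0$, and fix $K$, $M$, and $0<\cT\le1$. For any sequence of ground states with $\tau\to\infty$ and arbitrary phases $\alpha$ and $\beta$,
\begin{eqnarray}
\cE&\to&{2K\over\pi}\left[r-1+\sin{\pi m_r\over2}\right],
\label{eq.Elim}\\
|J|\,\tau&\to&{\bar M}.
\label{eq.Jlim}
\end{eqnarray}
\end{theorem}

The energy is in units of the bulk gap, and is measured from that of the uniform unpolarized superfluid. (For the proof, see Appendices \ref{appB} and \ref{appC}.)
\par
The right-hand side of Eq. (\ref{eq.Elim}) is the known energy of $r$ separated twisted kinks with phase jumps $\pi m_j$ \cite{Shei}. Theorem 2 shows that no order parameter does better, even with the help of the barrier. Since the sine is concave, the atoms in the last level prefer to share a single kink. Its bound level belongs to one Fermi point, so that the currents of these atoms add. To derive Eq. (\ref{eq.Jlim}), we show that a ground state makes the backscattering correction to $F$ vanish as $\tau\to\infty$. The integer count (\ref{eq.count}) then applies again.
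\par
For $K=1$, Eq. (\ref{eq.Jlim}) gives $|J|L/v_{\rm F}\to1$ for every odd $M$, and $0$ for every even $M$. This extends the alternation between $M=1$ and $M=2$ seen in Ref. \cite{KTO} to all imbalances. Because there is no critical value of $\cT$, it also suggests that the critical barrier height found there is an effect of the finite ring length. For $M=1$, the theorem shows that the energy and current of Ref. \cite{KY} are those of the true ground state, and removes the restriction $\cT\simeq1$. For $K>1$, the effect is no longer governed by parity. With $K=3$, for example, the limiting currents for $M=1,\dots,6$ are $1,2,3,2,1,0$ in units of $v_{\rm F}/L$.
\par
The angular momentum is $L_z=k_{\rm F}L\ell/(2\pi)$, and the number of atoms is $N=2Kk_{\rm F}L/\pi$. Thus,
\begin{equation}
\left|{2L_z\over N}\right|\to{{\bar M}\over2K}.
\end{equation}
The imbalance tunes this ratio in equal steps up to $1/2$, which is reached at $M=K$. For comparison, Ref. \cite{KTO} gave the upper bound $1$ and the numerical value $0.275$.
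\par
Finally, we show that the rule (\ref{eq.rule}) does not depend on the mean-field approximation. For a smooth barrier, we keep $\Lambda$ modes at each Fermi point, placed symmetrically about the chemical potential. Their energies are $\xi_k=(2\pi/\tau)[k-(\Lambda+1)/2]$, with $k=1,\dots,\Lambda$. The right- and left-moving fields in channel $a$ are $R_{a\sigma}(y)=\tau^{-1/2}\sum_ke^{i\xi_ky}R_{a\sigma k}$ and $L_{a\sigma}(y)=\tau^{-1/2}\sum_ke^{-i\xi_ky}L_{a\sigma k}$. The pairing Hamiltonian is
\begin{equation}
{\hat H}=\sum_{a,\sigma,k}\xi_k(R^\dagger_{a\sigma k}R_{a\sigma k}+L^\dagger_{a\sigma k}L_{a\sigma k})
-{1\over2}\int_0^\tau dy\,g(y)(P^\dagger P+PP^\dagger),
\label{eq.MB}
\end{equation}
where $P(y)=\sum_a(L_{a\dwn}R_{a\up}+R_{a\dwn}L_{a\up})$. It conserves both $M$ and $\ell$.

\begin{theorem}
Let $K$ be even, $\Lambda\ge3$, and let $g(y)>0$ be continuous. Consider any lowest eigenstate of ${\hat H}$ in Fock space at fixed $M$, chosen to have definite $\ell$. If $M$ is even, it satisfies Eq. (\ref{eq.rule}). If $M$ is odd, $\ell$ is odd. In either case, $\ell\ne0$ unless $2K$ divides $M$.
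\end{theorem}

The odd case is simple counting. The even case is proved in Appendix \ref{appD} by Lieb's method of reflection positivity \cite{Lieb}. The inequality used there is analogous to Witten's inequality for meson masses \cite{Witten}. On a uniform infinite line, the binding of atoms at the same Fermi point is known from the spectrum of the chiral Gross-Neveu model \cite{KKS}. Theorem 3 requires neither uniformity nor integrability, and holds at any coupling strength and ring length.

\section{Summary}

We have derived the spontaneous current of a polarized superfluid Fermi ring from the absolute minimum of its weak-coupling energy. In a long ring, it equals $\pm{\bar M}v_{\rm F}/L$ for every imbalance and every penetrable point barrier. For a smooth barrier, it is quantized at every length, and cannot vanish unless $2K$ divides $M$. For even $K$, this also holds for the exact ground state of the pairing Hamiltonian. The $\pi$-ring is the case $M=K$ of this family of states.
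\par
Theorem 2 is a mean-field result, and does not include the quantum tunneling between the two directions of flow that a reflecting barrier causes. It also gives no estimate of the required ring length, which is expected to grow as $\cT$ decreases. Finite temperatures, strong coupling, and barriers that both reflect atoms and modulate $g$ remain to be studied.

\appendix

\section{Stability bound and existence of the ground state} \label{appA}

Solutions $\psi=(u,v)$ of Eq. (\ref{eq.ODE}) obey
\begin{equation}
(|v|^2-|u|^2)'=2\,\im z\,(|u|^2+|v|^2).
\label{eq.flux}
\end{equation}
Hence $\|U(i\omega)\|\ge e^{\omega\tau}$. At $z=i\omega$, we have $U^\#=U^\dagger$. Setting $x=\|U\|+\|U\|^{-1}$ in Eq. (\ref{eq.F}), we find
\[
F(i\omega)\le(\sqrt{\cT}x+2)^2+\cR(x^2-4)\le(x+2)^2\le\|U\|^2(1+e^{-\omega\tau})^4 .
\]
Equation (\ref{eq.ODE}) now reads $\psi'=({\bm b}\cdot{\bm\sigma})\psi$, with ${\bm b}=(\im\Delta,{\rm Re}\,\Delta,-\omega)$. The unit vector ${\bm n}=\psi^\dagger{\bm\sigma}\psi/|\psi|^2$ satisfies
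\begin{equation}
(\ln|\psi|)'={\bm b}\cdot{\bm n},\qquad {\bm n}'=2[{\bm b}-({\bm b}\cdot{\bm n}){\bm n}].
\label{eq.n}
\end{equation}
We choose the solution with $|\psi(\tau)|=\|U\||\psi(0)|$. Since $|{\bm b}|^2=\kappa^2+|\Delta|^2-1$, we obtain
\begin{equation}
I(\omega)+4\ln(1+e^{-\omega\tau})\ge{1\over\kappa}\int_0^\tau dy\,|{\bm b}-\kappa{\bm n}|^2\ge0 .
\label{eq.stab}
\end{equation}
A minimizing sequence is therefore bounded in $L^2$, and has a weakly convergent subsequence. Along it, the Dyson series for $U(z)$ converges term by term, so that $F$ and the $E_j$ converge. The integrals of $|\Delta|^2$ and $w|\Delta|^2$ are weakly lower semicontinuous. By Eq. (\ref{eq.stab}) and Fatou's lemma, the weak limit is a minimizer.

\section{Trace inequality in the presence of a barrier} \label{appB}

Let $\Delta$ be given on the whole line, with $\int_y^{y+1}|\Delta|^2\le C$ for all $y$. For $\im z>0$, let $p=v/u$ for the solution of Eq. (\ref{eq.ODE}) that decays at $+\infty$, and $q=u/v$ for the one that decays at $-\infty$. Unless stated otherwise, they are evaluated at $y=0$. For $\Delta=1$, both equal $p_0=z-i\kappa$. We use three standard properties of these Weyl functions.
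\begin{itemize}
\item[(a)] $|p|$ and $|q|$ are bounded away from $1$, uniformly for given $C$ and for $z$ in a compact set. This follows by integrating Eq. (\ref{eq.flux}).
\item[(b)] $|p|^2,|q|^2=O(1/\im z)$ for large $\im z$. This follows by integrating $q'=2izq-i\Delta-i\Delta^*q^2$ and the corresponding equation for $p$.
\item[(c)] Changing $\Delta$ only in $|y|>y_1$ changes $p$ and $q$ by at most $2e^{-2y_1\im z}$, which bounds the diameter of the Weyl disk. In particular, $p$ and $q$ are continuous under local $L^2$ convergence of $\Delta$.
\end{itemize}
\par
Now let $\Delta=1$ outside a bounded interval, and impose $\Psi(+0)=S\Psi(-0)$. We write the bound-state energies as $\pm\cos\vartheta_j$, with $\pi/2\ge\vartheta_1\ge\vartheta_2\ge\cdots$, and complete the list by $\vartheta_j=0$. Let $(u_1,v_1)$ be the solution of Eq. (\ref{eq.ODE}) equal to $(1,p_0)e^{-\kappa y}$ on the far right, and $(u_2,v_2)$ the one equal to $(p_0,1)e^{\kappa y}$ on the far left. Up to a nonzero factor, the determinant for matching the four decaying solutions at the barrier is
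\begin{equation}
a={WW^\#+\cR XX^\#\over(1-p_0^2)^2}={WW^\#\over(1-p_0^2)^2}\,B,\qquad
B=1+\cR{(p+q^\#)(q+p^\#)\over(1-pq)(1-p^\#q^\#)},
\label{eq.a}
\end{equation}
where $W=u_1v_2-v_1u_2$ and $X=u_1u_2^\#+v_1v_2^\#$ at $y=0$. We prove that
\begin{equation}
{Q\over\kappa}-\ln a(i\omega)\ge\sum_j\gamma(\kappa,\sin\vartheta_j)
+\int_0^\infty{dk\over\pi}\,{k^2\ln(1+2\cR\cT|\eta_k|^2)\over\kappa(\kappa^2+k^2)} .
\label{eq.trace}
\end{equation}
Here, $\eta_k$ is the value of $q+p^\#$ at $z=\sqrt{1+k^2}+i0$, and
\[
\gamma(\kappa,x)=\ln{\kappa+x\over\kappa-x}-{2x\over\kappa}\ge0 .
\]
Without the barrier, the underlying trace identity is classical \cite{DHN,FT}, as is the use of such identities to obtain sharp inequalities \cite{LT}. The barrier term in Eq. (\ref{eq.trace}) is what will control the current.
\par
{\it Analytic structure.} The map $(u,v,z)\to(v^*,u^*,z^*)$ preserves Eq. (\ref{eq.ODE}), and $p_0(z)p_0(-z)=-1$. Hence $u_i^\#(z)=-p_0v_i(-z)$ and $v_i^\#(z)=-p_0u_i(-z)$. Using $1-p_0^2=2i\kappa p_0$, we find
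\[
4\kappa^2a=W(z)W(-z)-\cR Z(z)Z(-z),\qquad Z(z)=u_1(z)v_2(-z)+v_1(z)u_2(-z).
\]
The right-hand side is entire in $(z,\kappa)$ and even in $z$. It is thus an entire function of $\kappa$. As $\kappa\to\infty$ in ${\rm Re}\,\kappa\ge0$, the Riemann-Lebesgue lemma gives $u_1,v_2\to1$ and $p,q\to0$, so that $a\to1$. By self-adjointness, the zeros $\kappa_i$ of $a$ in ${\rm Re}\,\kappa>0$ lie in $(0,1]$. They include all the nonzero $\sin\vartheta_j$, with multiplicity. The Poisson-Jensen formula gives, for real $\kappa>1$,
\[
\ln a=\sum_i\ln{\kappa-\kappa_i\over\kappa+\kappa_i}+{\kappa\over\pi}\int_0^\infty dk\,{\ln|a_k|^2\over\kappa^2+k^2},
\]
where $a_k$ is the value at $z=\sqrt{1+k^2}+i0$.
\par
{\it Bound on the continuum.} Let $O$ be the real rotation matrix with diagonal entries $\sqrt{\cT}$, and put
\[
A_1^\dagger={\rm diag}(p,-q^\#),\qquad A_2=O\,{\rm diag}(q,-p^\#)\,O^{T}.
\]
Direct expansion shows that $\det(1-A_1^\dagger A_2)=(1-pq)(1-p^\#q^\#)B$. For real $z$ with $|z|>1$, Eq. (\ref{eq.flux}) gives $|u_1|^2(1-|p|^2)=|v_2|^2(1-|q|^2)=1-p_0^2>0$. Therefore,
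\[
|a_k|^2={|\det(1-A_1^\dagger A_2)|^2\over\det(1-A_1^\dagger A_1)\det(1-A_2^\dagger A_2)} .
\]
For matrices of norm less than one, Hua's identity \cite{Hua} states that
\[
(1-A_2^\dagger A_1)(1-A_1^\dagger A_1)^{-1}(1-A_1^\dagger A_2)
=1-A_2^\dagger A_2+D^\dagger(1-A_1A_1^\dagger)^{-1}D,
\]
where $D=A_1-A_2$. Taking determinants, we obtain $|a_k|^2\ge1+\tr D^\dagger D$. Both off-diagonal entries of $D$ have modulus $\sqrt{\cR\cT}|\eta_k|$, and so
\begin{equation}
|a_k|^2\ge1+2\cR\cT|\eta_k|^2 .
\label{eq.Hua}
\end{equation}
\par
{\it Sum rule.} For $z=i\omega$ with $\omega\to\infty$, the equation for $q$ gives $2\omega q(y)\to-i\Delta(y)$ locally in $L^2$, and $q(0)=o(\omega^{-1/2})$. We insert this into $v_2'/v_2=\omega+i\Delta^*q$, and treat $u_1$ and $p$ in the same way. The result is $\ln a=Q/\kappa+o(1/\kappa)$. By monotone convergence, the Poisson-Jensen formula then yields $Q=-2\sum_i\kappa_i+\pi^{-1}\int_0^\infty dk\ln|a_k|^2$. Thus,
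\[
{Q\over\kappa}-\ln a=\sum_i\gamma(\kappa,\kappa_i)+\int_0^\infty{dk\over\pi}\,{k^2\ln|a_k|^2\over\kappa(\kappa^2+k^2)} .
\]
Together with Eq. (\ref{eq.Hua}), this proves Eq. (\ref{eq.trace}).
\par
We also need the integral
\begin{equation}
G(\theta)\equiv{1\over\pi}\int_0^\infty d\omega\,\gamma(\kappa,\sin\theta)={2\over\pi}(\sin\theta-\theta\cos\theta).
\label{eq.G}
\end{equation}
It follows by differentiating in $\theta$ and using $\int_0^\infty d\omega/[\kappa(\omega^2+\cos^2\theta)]=\theta/(\sin\theta\cos\theta)$. For $0\le m\le1$, the function $G(\theta)+m\cos\theta$ has derivative $(2\theta/\pi-m)\sin\theta$. Its unique minimum on $[0,\pi/2]$ is at $\theta=\pi m/2$, and equals $(2/\pi)\sin(\pi m/2)$.

\section{Derivation of Eqs. (\ref{eq.Elim}) and (\ref{eq.Jlim})} \label{appC}

We set $\theta_j=\pi m_j/2$ and $e_*=(2/\pi)\sum_j\sin\theta_j$, so that Eq. (\ref{eq.Elim}) reads $\cE/K\to e_*$. All limits refer to $\tau\to\infty$, and $C$ denotes constants independent of $\tau$. It suffices to prove the claims along a subsequence of any given sequence, so we pass to subsequences freely.
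\par
We extend $\Delta$ periodically. For $\im z>0$, the matrix $U$ has an eigenvalue $\lambda$ with $|\lambda|\ge e^{\tau\im z}$, and
\[
U=\lambda\Pi+\lambda^{-1}(1-\Pi),\qquad
\Pi={1\over1-pq}\begin{pmatrix}q\\1\end{pmatrix}\begin{pmatrix}-p&1\end{pmatrix}.
\]
One checks that $\cT+\cR\,\tr(\Pi\Pi^\#)$ is the function $B$ of Eq. (\ref{eq.a}). Whenever $\int_y^{y+1}|\Delta|^2\le C$, Eq. (\ref{eq.F}) and properties (a) and (b) thus give
\begin{equation}
F=\lambda\lambda^\#\left[B+O(e^{-\tau\im z})\right].
\label{eq.FB}
\end{equation}
The same formula holds for $F(z,s)$, with the quantities marked $\#$ taken at $z+s$ and the others at $z-s$. For complex $s$, $\im z$ in the error term is replaced by $\im z-|\im s|$.
\par
{\it Step 1: Upper bound.} The kink $\Delta=\cos\theta+i\sin\theta\tanh(y\sin\theta)$ has $Q=-2\sin\theta$. For it, Eq. (\ref{eq.ODE}) has the solutions
\[
(u,v)=(z\mp i\kappa+\Delta,\ z\pm i\kappa+\Delta^*)\,e^{\pm\kappa y}.
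\]
Across the kink, the $v$ amplitude of the growing solution is multiplied by $t_\theta=(z+i\kappa+e^{-i\theta})/(z+i\kappa+e^{i\theta})$. This factor obeys $t_\theta t_\theta^\#=(\kappa-\sin\theta)/(\kappa+\sin\theta)$.
\par
We divide the ring into $r$ equal arcs, and center a kink of angle $\theta_j$ in the $j$-th arc. We join the kinks continuously, using constant phases and exponentially small changes of their tails. We then multiply by $e^{2isy}$, with $s=-\sum_j\theta_j/\tau$, to make $\Delta$ periodic. This shifts $z$ to $z-s$ in the solutions. Multiplying the transfer matrices of the arcs, we obtain $U=e^{\tau\kappa(z-s)}[\Pi_0\prod_jt_{\theta_j}+o(1)]$. Here, $\Pi_0$ is $\Pi$ for a constant $\Delta$ of unit modulus, for which $B=1$. Since $\kappa(z-s)+\kappa(z+s)=2\kappa+O(\tau^{-2})$,
\[
F(z)\,e^{-2\tau\kappa}\to\prod_{j=1}^r{\kappa-\sin\theta_j\over\kappa+\sin\theta_j},
\]
locally uniformly away from the real half-lines $|z|\ge1$. Hence $E_j\to\cos\theta_j$ for $j\le r$, and $I(\omega)\to\sum_j\gamma(\kappa,\sin\theta_j)$ in $L^1$ on bounded intervals.
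\par
For large $\omega$, we apply Eq. (\ref{eq.n}) to the solution with multiplier $\lambda$. Put ${\hat{\bm b}}={\bm b}/|{\bm b}|$ and $\zeta=1-{\bm n}\cdot{\hat{\bm b}}$. By (b), $\zeta\le1$, so that $\zeta'\le-2|{\bm b}|\zeta+\sqrt{2\zeta}\,|{\hat{\bm b}}'|$. Integrating over a period and using the Schwarz inequality, we find
\[
\int dy\,|{\bm b}|-\ln|\lambda|=\int dy\,|{\bm b}|\zeta\le{1\over2\omega^3}\int dy\,|\Delta'|^2 .
\]
On the imaginary axis, $B\ge1$. Equation (\ref{eq.FB}) then gives $I\le\int dy\,(|{\bm b}|-\kappa)^2/\kappa+C/\omega^3\le C'/\omega^3$. By Eq. (\ref{eq.G}), the trial energy tends to $Ke_*$. The ground states therefore satisfy $\limsup\cE/K\le e_*$.
\par
{\it Step 2: Opening the ring.} From now on, $\Delta$ is a ground state. By Step 1 and Eq. (\ref{eq.stab}), $\int dy|{\bm b}-\kappa{\bm n}|^2\le C$ for some $\omega\in(1,2)$. In particular, $\int_y^{y+1}|\Delta|^2\le C$. Let $\Psi_i$ be $2r+2$ orthonormal eigenfunctions with energies $\pm E_1,\dots,\pm E_{r+1}$. The middle third of the ring contains an interval of length $\sqrt\tau$ on which
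\[
\int dy\Bigl(|{\bm b}-\kappa{\bm n}|^2+\sum_i|\Psi_i|^2\Bigr)=O(\tau^{-1/2}).
\]
Let $y_0$ be its center. Since $|{\bm n}'|\le2|{\bm b}-\kappa{\bm n}|$, the vector ${\bm b}(y_0+y)$ approaches a constant vector of length $\kappa$, locally in $L^2$. After a constant phase rotation, this means that $\Delta(y_0+y)\to1$.
\par
We compare the ring with the line problem in which $\Delta$ is unchanged on $(y_0-\tau,y_0)$ and equals $1$ elsewhere. The two problems have the same $Q$. By (c), their values of $p$ and $q$ differ by $o(1)$, and the periodic projector $\Pi$ at $y_0$ tends to $\Pi_0$. Let $U_{y_0}$ be the transfer matrix from $y_0-\tau$ to $y_0$. Evaluating the Wronskian $W$ at $y_0$, we obtain
\[
W/(1-p_0^2)=e^{-\kappa\tau}\,\tr(\Pi_0U_{y_0})=e^{-\kappa\tau}\lambda\,[1+o(1)].
\]
Equations (\ref{eq.a}) and (\ref{eq.FB}) then show that, for every $\omega>0$,
\begin{equation}
I(\omega)=Q/\kappa-\ln a(i\omega)+o(1).
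\label{eq.open}
\end{equation}
Next, we cut off the $\Psi_i$ smoothly near $y_0$. The resulting functions are orthonormal eigenfunctions of the line problem up to errors $o(1)$ in norm. The min-max principle for $|H|$ gives
\begin{equation}
\cos\vartheta_j\le E_j+o(1)\qquad(j\le r+1).
\label{eq.minmax}
\end{equation}
\par
{\it Step 3: Lower bound.} We may assume that $\vartheta_j\to\vartheta_j^\infty$ for $j\le r+1$, and that $\int_1^2dk\ln(1+2\cR\cT|\eta_k|^2)\to Y\ge0$. Equation (\ref{eq.stab}) allows us to use Fatou's lemma. Combining Eqs. (\ref{eq.trace}), (\ref{eq.open}), and (\ref{eq.minmax}), we find
\[
e_*\ge\liminf{\cE\over K}\ge\sum_{j=1}^{r+1}\left[G(\vartheta_j^\infty)+m_j\cos\vartheta_j^\infty\right]+c_0Y\ge e_*+c_0Y,
\]
with a constant $c_0>0$. This proves Eq. (\ref{eq.Elim}).
\par
All these inequalities must be equalities. Hence $\vartheta_j^\infty=\theta_j$, $Y=0$, and
\begin{equation}
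E_j\to\cos\theta_j\quad(j\le r),\qquad\liminf E_{r+1}\ge1.
\label{eq.levels}
\end{equation}
The function $q+p^\#$ of the line problem is analytic and bounded by $2$ in the upper half-plane. If $\cR>0$, then $Y=0$ means that its boundary values tend to zero in $L^2$ on a fixed interval. This is where $\cT>0$ is essential. The logarithm of its modulus is bounded above by the Poisson integral of its boundary values, so that
\begin{equation}
\cR\,(q+p^\#)\to0,\qquad\cR\,(p+q^\#)\to0,
\label{eq.rigid}
\end{equation}
locally uniformly for $\im z>0$. By (c), the same is true for the ring.
\par
{\it Step 4: Quantization.} We introduce a reference ring with the same $\Delta$, but with $\cR=0$ and $\alpha=\pi/2$, and mark its quantities by the superscript $0$. Only the boundary condition has changed, so that the two resolvents differ by an operator of rank at most four. By Eq. (\ref{eq.levels}), $H^0$ eventually has at most $2r+4$ eigenvalues in any closed subinterval of $(-1,1)$. We can therefore fix $h_2\in(\cos\theta_r,1)$ and, if $m_r<1$, also $h_1\in(0,\cos\theta_r)$, at a distance at least $2\delta>0$ from both spectra. In the ground state, $Km_r$ channels are filled up to $h_2$, and the others up to $h_1$.
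\par
Consider $\partial_z\ln(F/F^0)$ and $\partial_s\ln(F/F^0)$ at $z=h_i+i\omega$, for real $s$ with $|s|\le\pi/\tau$. They have three properties.
\begin{itemize}
\item[(i)] They tend to zero for every $\omega>0$. Indeed, $F/F^0=B+o(1)$, and $B-1$ contains {\it two} factors that tend to zero by Eq. (\ref{eq.rigid}). One of them survives differentiation, and the derivative of the other is bounded by Cauchy's estimate.
\item[(ii)] They are $O(\omega^{-2})$ at large $\omega$, uniformly in $\tau$. By (b), $F/F^0=1+O(1/\omega)$ on disks of radius $\omega/2$ in either variable, and Cauchy's estimate applies.
\item[(iii)] They are bounded by $8/\delta$. Up to sign, they are the traces of the difference of the resolvents of $H+s\rho_3$ and $H^0+s\rho_3$, multiplied by $1$ or $\rho_3$. This difference has rank at most four and norm at most $2/\delta$.
\end{itemize}
Dominated convergence in Eq. (\ref{eq.nle}) now gives
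\begin{equation}
n(h_i)=n^0(h_i),\qquad l(h_i,s)=l^0(h_i,0)+2s\tau/\pi+o(1),
\label{eq.ll}
\end{equation}
for large $\tau$, uniformly in $|s|\le\pi/\tau$. We have used Eq. (\ref{eq.index}), and the fact that $n$ and $n^0$ are integers.
\par
We fill the channels of the reference ring up to the same $h_i$, and call its integer current $\ell^0$. By Eq. (\ref{eq.ll}), $\ell=\ell^0+o(1)$. Moreover, this reference state has imbalance $M$ and at most one partly filled level, because $n(h_2)-n(h_1)=1$. Equation (\ref{eq.count}) then gives $\ell^0\equiv\pm M\pmod{2K}$.
\par
{\it Step 5: Selection of the branch.} We try the order parameter $e^{2isy}\Delta$, with $s=\pm\pi/\tau$. This is equivalent to $H+s\rho_3$, with $S$ replaced by $-S$. We first show that this change of sign is negligible. Let $e^{-i\varphi}$, with $|{\rm Re}\,\varphi|\le\pi$, be an eigenvalue of $S\Phi$ for $H+s\rho_3$ at $z=h_i+i\omega$. The substitution $\Psi\to e^{-i\varphi y/\tau}\Psi$ shows that $z$ is an eigenvalue of $H+s\rho_3-(\varphi/\tau)\rho_3\sigma_3$. The distance from $z$ to the spectrum of the self-adjoint operator $H+s\rho_3$ is at least $\max(\delta,\omega)$. Hence $|\im\varphi|\ge\tau\max(\delta,\omega)-\pi$, and
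\[
\ln|\det(1+S\Phi)|-\ln|\det(1-S\Phi)|=O(e^{-\tau\max(\delta,\omega)}).
\]
The change of sign thus alters $\Omega(h_i,s)$ by $o(1/\tau)$. The levels move by at most $2\pi/\tau$ in total, so that $n(h_i)$ is unchanged.
\par
Integrating Eq. (\ref{eq.ll}) over $s$, we find that the trial energy exceeds the ground-state energy by
\[
s\ell^0+Ks^2\tau/\pi+o(1/\tau)=(\pi/\tau)\left[K\pm\ell^0+o(1)\right].
\]
This cannot be negative, so that $|\ell^0|\le K$ for large $\tau$. Together with $\ell^0\equiv\pm M\pmod{2K}$, this gives $|\ell^0|={\bar M}$, which proves Eq. (\ref{eq.Jlim}).

\section{Derivation of Eq. (\ref{eq.rule}) for the many-body Hamiltonian} \label{appD}

We introduce $2K$ flavors, $\psi_a=(R_{a\up},L^\dagger_{a\dwn})$ and $\psi_{K+a}=(R_{a\dwn},-L^\dagger_{a\up})$, with $a=1,\dots,K$. Each flavor has $2\Lambda$ orbitals. Equation (\ref{eq.MB}) becomes
\[
{\hat H}=\sum_f\int dy\,\psi_f^\dagger(-i\sigma_3\partial_y)\psi_f-{1\over4}\sum_{i=1,2}\int dy\,g\,X_i^2,
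\qquad X_i(y)=\sum_f\psi_f^\dagger\sigma_i\psi_f .
\]
The charges $\chi_f=\int dy\,\psi_f^\dagger\psi_f-\Lambda$ are conserved. Let $\chi$ and $\chi'$ be their sums over the first and the second group of $K$ flavors. Then $M=\chi-\chi'$ and $\ell=\chi+\chi'$. This proves the statement for odd $M$. For even $M$, we must show that $K$ divides $\chi$ or $\chi'$.
\par
Two symmetries are used. First, $\sigma_1$ times complex conjugation is an antiunitary involution of the one-particle space, because the set of the $\xi_k$ is symmetric about zero. It commutes with $-i\sigma_3\partial_y$, $\sigma_1$, and $\sigma_2$. In a suitable basis, the kinetic energy and all the $X_i(y)$ are therefore real symmetric matrices. Second, ${\hat H}$ commutes with $\int dy\,\psi_{f'}^\dagger\psi_f$. This $SU(2)$ lowering operator annihilates no nonzero state with $\chi_f>\chi_{f'}$. We may thus assume that the charges within each group differ by at most one.
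\par
Suppose that a ground state has $\chi\equiv j$ and $\chi'\equiv j'\pmod K$, with $0<j,j'<K$. Then $j$ flavors of the first group, and $j'$ of the second, have the larger of the two charges in their group. Since $K$ and $M$ are even, $j$ and $j'$ have the same parity. We put $t=1$ if they are odd and $t=2$ if they are even, so that $0\le j\pm t\le K$ and $0\le j'\pm t\le K$.
\par
We divide the flavors into two sets $A$ and $B$, each containing half of each group. Among the flavors of larger charge, $A$ receives $(j+t)/2$ from the first group and $(j'+t)/2$ from the second. Let ${\cal H}_A$ and ${\cal H}_B$ be the state spaces of the two sets, with their charges fixed. The ground state lies in ${\cal H}_A\otimes{\cal H}_B$, where
\[
{\hat H}=h^A\otimes1+1\otimes h^B-{1\over2}\sum_i\int dy\,g\,X_i^A\otimes X_i^B .
\]
Here, $h^A$ and $h^B$ contain the kinetic energy and the interaction within each set. The spaces ${\cal H}_A\otimes{\cal H}_A$ and ${\cal H}_B\otimes{\cal H}_B$ are also sectors of the model. Their total charges are $(\chi\pm t,\chi'\pm t)$, so that they have the {\it same} imbalance $M$.
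\par
We choose the ground state real, with Schmidt decomposition $\Psi=\sum_\mu c_\mu|a_\mu\rangle|b_\mu\rangle$, where $c_\mu>0$. We define $\Psi_A=\sum_\mu c_\mu|a_\mu\rangle|a_\mu\rangle$ and $\Psi_B=\sum_\mu c_\mu|b_\mu\rangle|b_\mu\rangle$. With matrix elements taken in the Schmidt bases,
\[
2\langle{\hat H}\rangle_\Psi-\langle{\hat H}\rangle_{\Psi_A}-\langle{\hat H}\rangle_{\Psi_B}
={1\over2}\sum_{i,\mu,\nu}\int dy\,g\,c_\mu c_\nu\left[(X_i^A)_{\mu\nu}-(X_i^B)_{\mu\nu}\right]^2\ge0 .
\]
Since $\Psi$ has the lowest energy $E$ at this $M$, both $\Psi_A$ and $\Psi_B$ are ground states, and $(X_i^A)_{\mu\nu}=(X_i^B)_{\mu\nu}$ for all $y$.
\par
In terms of $\Gamma=\sum_\mu c_\mu|a_\mu\rangle\langle a_\mu|\ge0$, the eigenvalue equation for $\Psi_A$ is
\begin{equation}
h^A\Gamma+\Gamma h^A-{1\over2}\sum_i\int dy\,g\,X_i^A\Gamma X_i^A=E\,\Gamma .
\label{eq.Gamma}
\end{equation}
Let $\Gamma|v\rangle=0$. The expectation value of Eq. (\ref{eq.Gamma}) in $|v\rangle$ gives $\Gamma X_i^A|v\rangle=0$, and its action on $|v\rangle$ then gives $\Gamma h^A|v\rangle=0$ \cite{Lieb}. The span of the $|a_\mu\rangle$ is therefore invariant under $X_i^A$ and $h^A$. The same holds for $B$. Subtracting the two eigenvalue equations, we obtain $(c_\mu+c_\nu)(h^A_{\mu\nu}-h^B_{\mu\nu})=0$. Thus the map $|a_\mu\rangle\to|b_\mu\rangle$ intertwines all the $X_i(y)$ and the kinetic energy, and hence the Lie algebra that they generate.
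\par
A Fourier component of $X_1+iX_2$ is a sum of the one-particle transitions $(v,k')\to(u,k)$ with fixed $k-k'$. Commutation with the kinetic energy multiplies each transition by $\xi_k+\xi_{k'}$, and these numbers are distinct. The complexified algebra therefore contains each transition separately, as well as its adjoint, and equals $sl(2\Lambda)$. It follows that ${\cal H}_A$ and ${\cal H}_B$ contain a common representation of $SU(2\Lambda)$.
\par
The central element $e^{i\pi/\Lambda}$ of this group multiplies a state of $n$ fermions $\psi$ by $e^{i\pi n/\Lambda}$. The fermion numbers of $A$ and $B$ must then agree modulo $2\Lambda$. However, they differ by $2t$, and $0<2t\le4<2\Lambda$. This contradiction proves Theorem 3.

\end{document}
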